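\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Haar}{\mathrm{Haar}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\df}[1]{\textbf{\emph{#1}}}
\newcommand{\case}[1]{\medskip\noindent\textsc{#1}\par\smallskip\noindent\ignorespaces}
\numberwithin{equation}{section}

\title{Haar graphical representations of finite groups:\\ an elementary proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Haar graph of a group $R$ is a bipartite graph on two copies of $R$ that is invariant under right multiplication. It is a Haar graphical representation of $R$ if it has no further automorphisms. Morris and Spiga proved that all but ten finite non-abelian groups admit such a representation, and obtained the analogous result for abelian groups.

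Their proof relies on the Classification of the Finite Simple Groups and on computer calculations. We give a proof that needs neither. The main step shows that a representation of any subgroup of order at least $9$ extends to the whole group after one element is added to a suitable connection set. What remains is a few explicit constructions, each checked by counting common neighbours.
\end{abstract}

\section{Introduction}

\subsection{Background}

Throughout, groups and graphs are finite. A group has a \df{graphical} (or \df{digraphical}) \df{regular representation} if it is the full automorphism group of one of its Cayley graphs (or digraphs). The groups with these properties were determined by Godsil~\cite{Godsil}, building on the work of many authors, and by Babai~\cite{Babai}. Feng, Kov\'acs, Wang and Yang~\cite[Problem~1.6]{FKWY} asked the corresponding question for bipartite graphs on which the group acts regularly on each side. Morris and Spiga~\cite{MS} answered it, and our aim is to give a simpler proof of their theorem.

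\subsection{Haar graphs}

For a subset $S$ of a group $R$, the \df{Haar graph} $\Haar(R,S)$ has vertices $x^-$ and $x^+$ for $x\in R$, with $x^-$ adjacent to $y^+$ when $yx^{-1}\in S$. We call $R^-$ and $R^+$ its \df{sides}. The right multiplications $x^\pm\mapsto(xg)^\pm$ form a group $\hat R\cong R$ of automorphisms. If there are no others, the graph is a \df{Haar graphical representation}, or HGR, of $R$. For abelian $R$ there is always the further automorphism
\[
\iota:x^\pm\mapsto (x^{-1})^\mp .
\]

\begin{theorem}[Morris and Spiga]\label{main}
Every finite group $R$ satisfies one of the following:
\begin{enumerate}
\item $R$ admits an HGR;
\item $R$ is abelian and $\Aut(\Haar(R,S))=\hat R\rtimes\langle\iota\rangle$ for some $S\subseteq R$;
\item $R$ appears in Table~$\ref{tab}$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{l|l}\hline
Abelian & $C_2,\ C_3,\ C_4,\ C_5,\ C_6,\ C_7,\ C_2^2,\ C_2^3,\ C_2^4,\ C_2^5,\ C_3^2,\ C_4\times C_2,\ C_4\times C_2^2$\\\hline
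Non-abelian & $D_6,\ D_8,\ D_{10},\ D_{12},\ D_{14},\ \mathrm{Dih}(C_3^2),\ Q_8,\ Q_8\times C_2,\ \mathrm{Dic}_{12},\ \mathrm{Alt}(4)$\\\hline
\end{tabular}
\caption{The \df{exceptional} groups. The groups $D_n$ and $\mathrm{Dic}_n$ are dihedral and dicyclic of order $n$, and $\mathrm{Dih}(C_3^2)$ is generalised dihedral of order $18$.}\label{tab}
\end{table}

The table consists of the twenty-two groups listed in~\cite{MS} together with $C_2$. The latter has to be added, because each of its Haar graphs has $8$ or $24$ automorphisms. As in~\cite{MS}, the statement does not assert that the three alternatives are exclusive.

\subsection{Earlier work and the present approach}

The proof in~\cite{MS} climbs a composition series. It uses the Classification of the Finite Simple Groups to find generators of large order. It uses a computer for groups of order up to $928$, for some quasisimple groups, and for non-solvable extensions of $C_2^3$, $C_2^4$ and $C_2^5$. The enumeration of Gan, Spiga and Xia~\cite{GSX} gives another proof for very large groups, and it also depends on the Classification.

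Our inductive step, Proposition~\ref{up}, does not need the subgroup to be normal. Hence every proper subgroup of a minimal counterexample is abelian or exceptional. A connection set with five elements (Lemma~\ref{inv}) then restricts the involutions so strongly that simple groups never have to be examined.

Several ideas are borrowed. Recognising a subgroup from a dense part of the connection set is the method of~\cite[Section~4]{MS}, and Lemma~\ref{basic} is essentially in~\cite[Section~2]{MS}. Lemma~\ref{vis} is a form of the Schur--Wielandt principle~\cite[Chapter~IV]{Wielandt}. Cyclic groups were settled, in the language of posets, in~\cite{BB,GHZ}; the sets $\{0,1,3\}$ and $\{0,1,2,4\}$ come from~\cite{BB} and~\cite{Barmak}. The use of an asymmetric graph for an elementary abelian $2$-group goes back to Imrich~\cite{Imrich}. Extension theorems for graphical regular representations appear in~\cite{IW}, minimal non-abelian groups were applied to Haar graphs in~\cite{FKY}, and matching cuts were introduced by Graham~\cite{Graham}.

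Besides elementary group theory and the list of groups of order at most $16$ (see~\cite{Wild} for order $16$), we quote three classical facts.
\begin{itemize}
\item Groups of order $p^aq^b$ are solvable (Burnside~\cite[Theorem~4.3.3]{Gor}).
\item If a Sylow $p$-subgroup is central in its normaliser, then it has a normal complement (Burnside~\cite[Theorem~7.4.3]{Gor}).
\item In a minimal non-abelian $2$-group $R$, we have $|R'|=2$, and $\mathbf Z(R)=\Phi(R)$ has index $4$ (Miller and Moreno~\cite{MM}).
\end{itemize}

\section{Elementary results}

In this section $|R|\ge3$ and $\Gamma=\Haar(R,S)$. Let $\Aut(\Gamma)_0$ be the group of automorphisms fixing each side. We call $S$ \df{rigid} if $\Aut(\Gamma)_0=\hat R$. Replacing $S$ by $R\setminus S$ changes neither the automorphisms that fix the sides nor those that exchange them. Replacing $S$ by a translate $Sr$ only relabels one side.

Let $M_r$ denote the perfect matching formed by the pairs $\{x^-,(rx)^+\}$. A \df{reversal} of $S$ is a map $\tau:x\mapsto c\,\theta(x)$ with $\tau(S)=S$, where $c\in R$ and $\theta$ is an anti-automorphism of $R$. The first lemma reduces Theorem~\ref{main} to finding rigid sets, without reversals in the non-abelian case.

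\begin{lemma}\label{basic}
Suppose that $S$ is rigid.
\begin{enumerate}
\item $\Gamma$ is connected. If $R$ is abelian, then $\Aut(\Gamma)=\hat R\rtimes\langle\iota\rangle$.
\item If $c\,\alpha(S)=S$ with $c\in R$ and $\alpha\in\Aut(R)$, then $c=1$ and $\alpha=1$.
\item For every automorphism $\varphi$ exchanging the sides, there is a reversal $\tau$ with $\varphi(M_r)=M_{\tau(r)}$ for all $r$. In particular, if $S$ has no reversal, then $\Gamma$ is an HGR.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $|S|\ge2$, as otherwise $\mathrm{Sym}(R)$ embeds in $\Aut(\Gamma)_0$. So the stabiliser in $\hat R$ of a component is non-trivial. If there were a second component, letting this stabiliser act on the first alone would contradict rigidity. Thus $\Gamma$ is connected, and $\hat R$ has index at most $2$ in $\Aut(\Gamma)$.

(2) The map $x^-\mapsto\alpha(x)^-$, $y^+\mapsto(c\,\alpha(y))^+$ is an automorphism fixing $1^-$.

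(3) As $\varphi$ normalises $\hat R$, it permutes the $\hat R$-orbits $M_r$. This defines $\tau$, and $\tau(S)=S$. Following $M_z$, $M_y$, $M_x$ in turn from $R^-$ traces out $M_{xy^{-1}z}$, while doing so from $R^+$ traces out $M_{zy^{-1}x}$. Hence $\tau(xy^{-1}z)=\tau(z)\tau(y)^{-1}\tau(x)$, and so $x\mapsto\tau(1)^{-1}\tau(x)$ is an anti-automorphism.
\end{proof}

To prove rigidity we compute in $\mathbb Z[R]$, identifying a subset with the sum of its elements. A \df{level set} of an element of $\mathbb Z[R]$ is the set of group elements having a given coefficient. A product of subsets that is used as a set means its support. We write $\lambda(r)$ for the coefficient of $r$ in $SS^{-1}$; this is the number of common neighbours of $1^+$ and $r^+$. In the same way, $S^{-1}S$ counts common neighbours of vertices of $R^-$.

A subset $X$ of $R$ is \df{visible} if $\Aut(\Gamma)_0$ preserves the set of pairs $(x^-,y^+)$ with $yx^{-1}\in X$. It is \df{left visible} if $\Aut(\Gamma)_0$ preserves the set of pairs $(x^+,y^+)$ with $yx^{-1}\in X$. The same words apply to single elements. We use the following rules without further reference.

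\begin{lemma}\label{vis}
The set $S$ is visible. Both classes of sets are closed under Boolean operations, and left visible sets are closed under inversion. Moreover:
\begin{enumerate}
\item If $X,Y$ are visible and $D,E$ are left visible, then the level sets of $DX$ are visible, and those of $XY^{-1}$ and $DE$ are left visible. In particular, $\langle D\rangle$ and the level sets of $\lambda$ are left visible.
\item If $1$ is visible, then the two notions coincide. If, in addition, the visible elements generate $R$, then $S$ is rigid.
\end{enumerate}
\end{lemma}

\begin{proof}
The opening assertions are clear, and the coefficients in (1) count two-step walks along invariant relations. If $1$ is visible, each element of $\Aut(\Gamma)_0$ induces the same permutation $\pi$ of $R$ on both sides. For visible $g$ we have $\pi(gx)=g\pi(x)$. If such elements generate $R$, then $\pi(x)=x\pi(1)$ for all $x$.
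\end{proof}

We say that $S$ \df{detects} a normal subgroup $H$ if $H$ is left visible and every reversal permutes the cosets of $H$. The second condition is automatic when $H$ is characteristic. If $H$ is left visible, then the union of the cosets that contain exactly $j$ elements of $S$ is visible, being a level set of $HS$. If $S$ detects $H$, then this union is also preserved by every reversal.

Most of our connection sets have the form
\begin{equation}\label{form}
S=(H\setminus T)\cup X,\qquad T\subseteq H,\quad X\subseteq R\setminus H,
\end{equation}
where $H$ is normal of prime index $p$. For odd $p$ we take $X=Y\cup Z$, with $Y\subseteq Hb$ and $Z\subseteq Hb^{-1}$ for some $b\notin H$. Expanding the product gives
\begin{equation}\label{count}
SS^{-1}=(|H|-2|T|)H+TT^{-1}+XX^{-1}+X(H\setminus T)^{-1}+(H\setminus T)X^{-1}.
\end{equation}
The last two terms lie outside $H$. When $p=2$, the part of \eqref{count} outside $H$ is
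\begin{equation}\label{off}
2|X|(R\setminus H)-XT^{-1}-TX^{-1}.
\end{equation}

\begin{lemma}\label{detect}
Let $S$ be as in \eqref{form}. Put $\delta=2|X|$ if $p=2$, put $\delta=|X|+\min(|Y|,|Z|)$ if $p=3$, and put $\delta=|X|$ if $p>3$. If $H$ is generated by elements with $\lambda>\delta$, then $S$ detects $H$.
\end{lemma}

\begin{proof}
Outside $H$, the coefficients of $SS^{-1}$ are at most $\delta$. For $p=2$ this follows from \eqref{off}. For odd $p$, the last two terms of \eqref{count} contribute at most $|X|$ on $Hb^{\pm1}$, and $XX^{-1}$ contributes at most $\min(|Y|,|Z|)$ on $Hb^{\pm2}$. So $H$ is left visible. The same bound holds for $S^{-1}S$. For a reversal $x\mapsto c\,\theta(x)$, the map $\theta$ carries $SS^{-1}$ to $S^{-1}S$, and therefore $\theta(H)=H$.
\end{proof}

In every application, the non-empty intersections of $S$ with the cosets of $H$ have different sizes. So once $H$ is left visible, $T$ and $X$ (or $T$, $Y$ and $Z$) are visible. Once $H$ is detected, they are also preserved by every reversal.

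\section{Explicit constructions for the base cases}\label{base}

This section supplies the groups from which the induction starts. We write $\oo(x)$ for the order of $x$. The first two constructions use very small connection sets.

\begin{lemma}\label{cyc}
If $R=\langle a\rangle$ has order $m\ge8$, then $S=\{1,a,a^2,a^4\}$ is rigid.
\end{lemma}

\begin{proof}
Let $L$ be the level set $\lambda=1$. If $m\ge9$, then $L=\{a^{\pm3},a^{\pm4}\}$, and $1,a,a^2,a^4$ have coefficients $1,1,0,2$ in $LS$. So $a^2$ and $a^4$ are visible, hence so is $1=a^2a^{-4}a^2$, and hence so is $a$.

If $m=8$, then $L=\{a^{\pm3}\}$. So $X=S\cap LS=\{a,a^4\}$ and $Y=S\setminus X=\{1,a^2\}$ are visible. As $Y\cap YY^{-1}X=\{a^2\}$, the elements $a^2,1,a^4,a$ are visible in turn.
\end{proof}

\begin{lemma}\label{inv}
Let $R=\langle a,k\rangle$, where $\oo(a)\ge4$, $\oo(k)=2$ and $kak\ne a^{\pm1}$. Then $S=\{a^{-1},1,a,k,ak\}$ gives an HGR of $R$.
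\end{lemma}

\begin{proof}
We have $kak\ne a^{\pm2}$, since otherwise $a=a^4$. So the six elements $a^ika^j$ with $i\in\{0,1\}$ and $j\in\{-1,0,1\}$ are distinct. The part of $SS^{-1}$ outside $\langle a\rangle$ is the sum of these elements and their inverses, so $\lambda\le2$ there. The part inside $\langle a\rangle$ is $5+3(a+a^{-1})+a^2+a^{-2}$.

Thus $\{a^{\pm1}\}$ is the level set $\lambda=3$. The identity is the only $s\in S$ with $as,a^{-1}s\in S$, so it is visible. Then $S\setminus S^{-1}=\{ak\}$ is visible, and so is $S\setminus\{1,a^{\pm1},ak\}=\{k\}$. Hence $S$ is rigid.

The vertices $1^-$ and $k^-$ have the four common neighbours $1^+,a^+,k^+,(ak)^+$, whereas two vertices of $R^+$ have at most three. So no automorphism exchanges the sides.
\end{proof}

Next come the groups that we treat through a normal subgroup of odd index.

\begin{lemma}\label{odd}
The groups $C_6\times C_3$, $C_5^2$, $C_7^2$ and $C_3^3$ have rigid subsets. The following groups admit HGRs: the non-abelian group of order $21$, the group $\mathrm{SL}_2(3)$, the non-abelian group of order $27$ and exponent $3$, and $C_2^4\rtimes C_3$ with fixed-point-free action.
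\end{lemma}

\begin{proof}
Write $R=H\rtimes\langle b\rangle$ with $b$ of odd prime order, and let $y=ab$ with $1\ne a\in H$. If $R$ is non-abelian, choose $a$ not commuting with $b$. We use \eqref{form} with $T=\{1\}$ and $Y=\{b,y\}$.

For $C_6\times C_3$, $C_5^2$, $C_7^2$ and the group of order $21$, take $H=\langle a\rangle$ of order $6,5,7,7$ respectively, and $Z=\{b^{-1}\}$. Then $\lambda(a)=|H|-1>\delta$. So $1$, $b^{-1}$ and $Y$ are visible, and $S$ is rigid. A reversal is an anti-automorphism fixing $b$. Applying it to the relation $b^{-1}ab=a^r$ shows that $b$ and $b^{-1}$ act alike on $H$, which is false in the group of order $21$.

For $\mathrm{SL}_2(3)$, take $H=Q_8$, choose $y$ of order $6$, and let $Z=\{by\}$. On $H$ we have $\lambda\ge6>\delta$. As $Y\cap Y^{-1}by=\{y\}$, both $y$ and $b$ are visible, and $S$ is rigid. A reversal fixes $1$ and $by$. It also fixes $b$ and $y$, because their orders differ. This gives $yb=by$, which is false.

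In the other three groups, $H$ is $C_3^2$ or $C_2^4$, and $\oo(b)=\oo(y)=3$. Take $Z=\{b^{-1},by,z\}$, where $z\in Hb^{-1}\setminus\{b^{-1},y^{-1},by,yb\}$ and $R=\langle b,y,z\rangle$. Here $\delta=7$. If $|H|=16$, then $\lambda\ge14$ on $H$. If $|H|=9$, then $\lambda\ge8$ at $a$, $bab^{-1}$ and $zb$, and these generate $H$. Now $Y\cap Z^{-1}=\{b\}$, so $b,y,by,z$ are visible in turn, and $S$ is rigid. A reversal fixes $1$, $b$ and $y$, so it maps $by\in Z$ to $yb$. But $yb\notin Z$ when $R$ is non-abelian.
\end{proof}

In the rest of this section we use \eqref{form} with $|R:H|=2$. We fix $g\in R\setminus H$, and for abelian $H$ we write $\bar x=gxg^{-1}$.

\begin{lemma}\label{dih}
Let $R$ be non-abelian, with an abelian subgroup $H$ of index $2$. Then $R$ admits an HGR in each of the following cases:
\begin{enumerate}
\item $H$ has odd order, is inverted by $g$, and has a rigid subset;
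\item $H=\langle a\rangle$ has even order $m\ge8$, and is inverted by $g$ if $m=8$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $T$ rigid in $H$ and $X=Bg$, where $B\subseteq H$ satisfies
\begin{equation}\label{B}
cB\ne B\ \text{ for all }c\in H\setminus\{1\},\qquad c\bar B\ne B\ \text{ for all }c\in H.
\end{equation}
It is enough that $S$ detects $H$. Indeed, $T$ is then visible, and $\Haar(R,T)$ consists of two copies of the connected graph $\Haar(H,T)$. An element of $\Aut(\Gamma)_0$ fixing $1^-$ is trivial on the first copy, and acts on the second as $(xg)^\pm\mapsto(cxg)^\pm$ for some $c\in H$. It preserves $(Bg)^+$, so $c=1$. Thus $S$ is rigid. A reversal is the identity on $H$ by Lemma~\ref{basic}(2). So it maps $xg$ to $c\bar xg$ for a fixed $c\in H$, contrary to \eqref{B}.

Note also that $\lambda(r)$ is even whenever $r$ is an involution, since $st^{-1}=r$ implies $ts^{-1}=r$.

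(1) Take $B=T$, which satisfies \eqref{B} by Lemma~\ref{basic}(2). By \eqref{count}, $\lambda$ is odd on $H$. All other elements are involutions, so $\lambda$ is even on them. Hence the characteristic subgroup $H$ is detected.

(2) Take $T=\{1,a,a^2,a^4\}$ and $B=\{1,a,a^3\}$. The cyclic gaps $1,2,m-3$ of $B$ are distinct, so no non-trivial translation preserves $B$, and $B^{-1}$ is not a translate of $B$. If $c\bar B=B$, then the generator $\bar a$ lies in $BB^{-1}$, so $\bar a=a^{\pm3}$. This forces $m=8$, where it is excluded by hypothesis. Thus \eqref{B} holds.

On $H$, the value $\lambda=m-5$ is taken exactly at $a^{\pm1}$ and $a^{\pm2}$. For $m\ge12$ it exceeds $\delta=6$, and Lemma~\ref{detect} applies. For $m\in\{8,10\}$, the group $R$ is dihedral or dicyclic, and $H$ is characteristic. In the dihedral case $\lambda$ is even outside $H$, while $m-5$ is odd, so we are done.

In the dicyclic case put $z=g^2=a^{m/2}$. By \eqref{off}, $6-\lambda(a^ig)$ is the coefficient of $a^i$ in
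\[
(1+z)TB=(1+z)(1+2a+2a^2+2a^3+2a^4+2a^5+a^7).
\]
For $m=10$ this gives $\lambda\in\{3,4\}$ outside $H$, so the level set $\lambda=5$ generates $H$. For $m=8$ it gives $\lambda(a^ig)=3,2,4,3$ for $i\equiv0,1,2,3\pmod 4$. The level set $\lambda=4$ is then $\{a^2g,a^6g\}$, whose square is $\{1,z\}$, so $z$ is left visible. The level set $L$ given by $\lambda=3$ satisfies $L\setminus zL=\{a^{\pm1}\}$, so $H$ is left visible.
\end{proof}

When $H$ is abelian but not cyclic, one three-element set $T$ serves for most of the groups we need.

\begin{lemma}\label{triple}
The groups $C_4^2$ and $C_4\times C_2^3$ have rigid subsets. A group $R$ admits an HGR in each of the following cases:
\begin{enumerate}
\item $R$ is a minimal non-abelian $2$-group of order at least $32$ with non-cyclic centre;
\item $R$ is the non-abelian group $C_4\rtimes C_4$;
\item $R$ has a subgroup $H=K\times\langle d\rangle$ of index $2$, where $g$ inverts $K$, and either $K\cong C_6$ and $\oo(d)\in\{2,3\}$, or $K\cong C_4\times C_2$ and $\oo(d)=2$.
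\end{enumerate}
\end{lemma}

\begin{proof}
Each time we choose an abelian subgroup $H$ of index $2$, an involution $u\in H$, and $a\in H$ with $a^2\notin\langle u\rangle$. We take $T=\{1,a,au\}$. We take $X=\{g,ag\}$, or $X=\{g,ag,dg\}$ with $d\in H\setminus\langle a,u\rangle$, so that $T\cup X$ generates $R$.

Suppose that $H$ is left visible. Only $u$ has coefficient $2$ in $TT^{-1}$, so $D=T\cap uT=\{a,au\}$ and $1$ are visible. Moreover, $X\cap DX=\{ag\}$ and $X\cap D^{-1}X=\{g\}$. So every element of $T\cup X$ is visible, and $S$ is rigid.

Suppose that $\tau$ is a reversal preserving $H$. Then $\tau$ preserves $D$, the only pair in $T$ whose quotient is an involution. So $\tau$ fixes $1$, it is an anti-automorphism preserving $X$, and
\begin{equation}\label{tau}
\tau(a)\in\{a,au\},\qquad \overline{\tau(a)}=\tau(ag)\tau(g)^{-1}\in XX^{-1}.
\end{equation}

(1) Let $R'=\langle c\rangle$, and let $u\ne c$ be a central involution. Some non-central $a$ has $a^2\notin\langle c,u\rangle$, since otherwise the $2$-generated abelian group $R/\langle c,u\rangle$ has order at most $4$. Take $H=\langle a\rangle\mathbf Z(R)$ and $X=\{g,ag\}$. On $H$ we have $\lambda\ge10>\delta$, so $H$ is detected. By \eqref{tau}, a reversal would make $ac$ or $acu$ equal to $a^{\pm1}$, contrary to the choice of $u$ and $a$.

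(2) We treat $C_4^2$ at the same time. Write $R=\langle a,g\rangle$ with $a^4=g^4=1$ and $a^{-1}ga=g^{\pm1}$. Take $u=a^2g^2$, $H=\langle a,u\rangle$ and $X=\{g,ag\}$. Then $\lambda(a)=\lambda(u)=4$. The elements $g$, $ag$, $ga^{-1}$, $aga^{-1}u$ of $XT^{-1}$ and their inverses exhaust $R\setminus H$. So $\lambda\le3$ outside $H$ by \eqref{off}, and $H$ is left visible.

Now let $R$ be non-abelian, and let $\tau$ be a reversal. It permutes the cosets of $\Phi(R)$. These meet $S$ in $3,2,1,1$ elements, and the first two make up $H$, so $\tau(H)=H$. Since $g^2\in R'$ and $(ag)^2=a^2\notin R'$, the map $\tau$ fixes $g$ and $ag$. Then $\tau(a)=g^{-1}ag=ag^2\notin\{a,au\}$, contrary to \eqref{tau}.

(3) We treat $C_4\times C_2^3$ at the same time, with $K\cong C_4\times C_2$ and $g$ a central involution. Write $K=\langle a,u\rangle$, where $\oo(a)=6$ and $u=a^3$, or $\oo(a)=4$ and $u\ne a^2$. Take $X=\{g,ag,dg\}$. At $a$, $u$ and $d$ we have $\lambda>|H|-6\ge\delta$, so $H$ is detected.

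Suppose that $g$ inverts $K$ and that $\tau$ is a reversal. By \eqref{tau}, $\tau(ag)\tau(g)^{-1}$ is $a^{-1}$ or $a^{-1}u$. Hence $\tau$ exchanges $g$ and $ag$, and fixes $dg$. So $\tau(d)=g^{-1}(a^{-1}d)g$. This is impossible, as $\oo(a^{-1}d)=\oo(a)\ne\oo(d)$.
\end{proof}

Five small groups are left.

\begin{lemma}\label{rest}
The groups $C_6\times C_2$, $C_8\times C_2$ and $C_2^6$ have rigid subsets. The group $D_8\times C_2$ and the central product $D_8\circ C_4$ admit HGRs.
\end{lemma}

\begin{proof}
For $\langle a\rangle\times\langle g\rangle=C_m\times C_2$ with $m\in\{6,8\}$, take $H=\langle a\rangle$, $T=\{1,a\}$ and $X=\{g\}$. Then $\lambda(a)=m-3>\delta$, and $T\cap gT^{-1}g=\{1\}$. So $1$, $a$ and $g$ are visible.

For $C_2^6$, let $H=\langle e_1,\dots,e_5\rangle$ and $e_0=1$. Take $T=\{e_0,\dots,e_5\}$, and let $X$ consist of the elements $e_ie_jg$ with $ij\in\{12,13,23,24,35,50\}$. On $H$ we have $\lambda\ge20>\delta$. Put $D=XX^{-1}\setminus\{1\}$. Then $e_ie_j\in D$ exactly when
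\[
ij\in\{03,12,13,14,15,23,25,34\}.
\]
So $e_0,\dots,e_5$ have coefficients $1,4,3,4,2,2$ in $DT$, and $1$ and $e_2$ are visible. Since $T\cap D=\{e_3\}$ and $\{e_4,e_5\}\cap De_2=\{e_5\}$, every $e_i$ is visible. Finally, $X\cap e_3X\cap e_2e_5X=\{e_3e_5g\}$, so $S$ is rigid.

In the last two groups, let $H=\langle s,t\rangle\cong D_8$ with $s,t$ involutions, and put $c=(st)^2$. Choose $g$ central, so that $g^2\in\{1,c\}$. Take $T=\{1,s,t\}$ and $X=\{tg,stg\}$. On $H\setminus\{1\}$ we find
\[
\lambda(s)=6,\qquad \lambda(t)=4,\qquad \lambda(st)=\lambda(ts)=3,
\]
and $\lambda=2$ at the other elements. Also $XT^{-1}=(H\setminus\{c,cs\})g$, with all coefficients $1$. By \eqref{off}, the values of $\lambda$ outside $H$ are $2$ and $4$ if $g^2=1$, and they are $2$ and $3$ if $g^2=c$. So $s$ is left visible, as is one of $\{st,ts\}$ and $\{t\}$, and therefore so is $H$.

Now $\{s,t\}$ is a level set of $TT^{-1}$, and only $1$ has coefficient $2$ in $(s+t)T$. So $1$, $s$ and $t$ are visible. As $X\cap tXt=\{tg\}$, the set $S$ is rigid. Since $X^{-1}X=2+2cs$, every non-identity coefficient of $S^{-1}S$ is at most $4$. As $\lambda(s)=6$, no automorphism exchanges the sides.
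\end{proof}

\section{Inductive constructions}

To pass from a subgroup $H$ to $\langle H,g\rangle$, we add the single element $g$ to the connection set. This joins copies of a Haar graph of $H$ by a perfect matching, and we must show that automorphisms respect the copies. A \df{matching cut} of a graph is a partition of its vertices into two non-empty parts such that each vertex has at most one neighbour in the other part.

\begin{lemma}\label{cut}
Let $H$ be a group of order $m\ge9$ with a rigid subset. Then $H$ has a rigid subset $A$ such that $\Haar(H,A)$ has no matching cut. If $H$ admits an HGR, then $\Haar(H,A)$ can be taken to be one.
\end{lemma}

\begin{proof}
Choose $A$ rigid, and giving an HGR if possible. Passing to the complement if necessary, we may assume that $k=|A|\ge m/2$, so $k\ge5$. If $H=\langle a\rangle$ is cyclic, we take $A=H\setminus\{1,a,a^2,a^4\}$, using Lemma~\ref{cyc}.

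Suppose that $\{U,W\}$ is a matching cut, and write $U^\pm$ and $W^\pm$ for the intersections with the sides. Each of these four sets has at least $k-1$ vertices, and we may assume that $|U^-|\le m/2\le k$. Two vertices of $U^+$ then have at least $2(k-1)-k\ge3$ common neighbours. A vertex of $U^+$ and a vertex of $W^+$ have at most two. So $U^+$ is a connected component of the $\hat H$-invariant relation ``having at least three common neighbours''. It is therefore a right coset of a proper subgroup $K$. As $|K|\ge k-1>m/3$, we have $|H:K|=2$.

Looking at the neighbours of a vertex of $U^-$, we see that $A$ has at least $|K|-1$ elements in one coset of $K$, and at most one in the other. After translating $A$, we may assume that $A$ agrees with $K$ outside $\{1,g\}$, for some $g\notin K$.

Now any permutation of $H$ that preserves $K$ and commutes with left multiplication by $g$ gives an automorphism, when applied to both sides. If $H\ne\langle g\rangle$, some non-identity permutation of this kind has a fixed point: multiply the elements of $\langle g\rangle$ by $g^2$ if $g^2\ne1$, and exchange two right cosets of $\langle g\rangle$ if $g^2=1$. This contradicts rigidity, so $H$ is cyclic. But then our choice of $A$ has at least $m/2-3\ge2$ elements in each coset of $K$, a contradiction.
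\end{proof}

\begin{proposition}\label{up}
Let $H$ be a subgroup of $R$ of order at least $9$. If $H$ has a rigid subset, then so does $R$. If, in addition, one of the following holds, then $R$ admits an HGR:
\begin{enumerate}
\item $H$ admits an HGR;
\item $H$ is abelian and normal, and $R=\langle H,g\rangle$ where $g^2$ does not centralise $H$.
\end{enumerate}
\end{proposition}

\begin{proof}
Adjoining one element at a time, we may assume that $R=\langle H,g\rangle$ with $g\notin H$. Take $A$ from Lemma~\ref{cut}, and put $\Delta=\Haar(H,A)$ and $\Gamma=\Haar(R,A\cup\{g\})$. Then $\Gamma$ is connected. It consists of one copy of $\Delta$ for each right coset of $H$, together with the perfect matching $M_g$, whose edges join different copies.

If the image of a copy under an automorphism met two copies, it would have a matching cut. So every automorphism permutes the copies. An automorphism fixing a vertex fixes its copy pointwise, since $A$ is rigid. It then fixes a vertex in each adjacent copy, and by connectedness it is the identity. Thus $A\cup\{g\}$ is rigid.

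Suppose that $\varphi$ exchanges the sides. Composing with an element of $\hat R$, we may assume that $\varphi$ preserves $\Delta$, which is impossible in case~(1). In case~(2), let $\tau$ be the reversal given by $\varphi$. As $\varphi$ permutes the copies, $\tau(H)=H$, and so $\tau(A)=A$ and $\tau(g)=g$. By Lemma~\ref{basic}(2), $\tau$ is the identity on $H$. Hence $g^{-1}hg=\tau(g^{-1}hg)=ghg^{-1}$ for all $h\in H$, contrary to the hypothesis.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $R$ be a group that is not exceptional.

\case{Assume that $R$ is abelian.}
If $R=1$, take $S=R$. Otherwise, by Lemma~\ref{basic}, it suffices to find a rigid subset. Lemma~\ref{cyc} provides one if $R$ is cyclic. If $R$ is not cyclic, then according to its exponent it contains one of
\[
C_m\ (m\ge9),\quad C_8\times C_2,\quad C_7^2,\quad C_6\times C_2,\quad C_6\times C_3,\quad C_5^2,\quad C_4^2,\quad C_4\times C_2^3,\quad C_3^3,\quad C_2^6.
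\]
Each of these has order at least $9$ and has a rigid subset by Section~\ref{base}. So Proposition~\ref{up} applies.

\medskip
From now on, let $R$ be a non-abelian, non-exceptional group of least order admitting no HGR. Such a group has order at least $16$. By Proposition~\ref{up}, no subgroup of order at least $9$ admits an HGR. Minimality and Lemma~\ref{inv}, whose groups have order greater than $8$, now give:
\begin{itemize}
\item[$(\dag)$] every proper subgroup of $R$ is abelian or exceptional;
\item[$(\ddag)$] every involution of $R$ centralises or inverts every element of order at least $4$.
\end{itemize}

\case{The group $R$ is not perfect.}
Suppose that it is. By Burnside's two theorems, $R$ has a non-trivial Sylow $p$-subgroup $P$ with $p\ge5$, and some $x$ normalises $P$ without centralising it. The solvable group $P\langle x\rangle$ is proper, so it is $D_{10}$ or $D_{14}$ by $(\dag)$. Hence $P$ has order $p$ and lies in the normal subgroup $I$ generated by all involutions. By $(\ddag)$, $P$ is normal in $I$. Being a Sylow subgroup of $I$, it is normal in $R$. Then $R/\mathbf C_R(P)$ is a non-trivial abelian quotient, a contradiction.

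\case{The group $R$ has an abelian normal subgroup of prime index.}
Suppose not. Let $N$ be normal of prime index $p$, with $p=2$ if possible. Then $N$ is non-abelian and exceptional. If $N=\mathrm{Alt}(4)$, then $R$ is $\mathrm{Sym}(4)$ or $\mathrm{Alt}(4)\times C_p$. The first violates $(\ddag)$, and the second has an abelian normal subgroup of index $3$.

Every other non-abelian exceptional group has an abelian subgroup $K$ of index $2$ and exponent greater than $2$. Any such $K$ is inverted by all elements outside it. It is unique, except in $Q_8$ and $Q_8\times C_2$, where there are three. If $R$ normalises no such subgroup of $N$, then $p=3$ and an element $b$ of order $3$ permutes the three cyclically. Then $[N,b]\langle b\rangle\cong\mathrm{SL}_2(3)$, contrary to Lemma~\ref{odd}.

So we may take $K\trianglelefteq R$. The quotient $R/K$ has order $2p$ and a normal subgroup of order $2$. It is therefore abelian, and so $p=2$. If $R/K\cong C_2^2$, then the three subgroups of index $2$ containing $K$ are non-abelian and exceptional. All three non-trivial cosets of $K$ would then invert $K$, which is absurd.

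Hence $R/K$ is generated by a $2$-element $b$ such that $b^2$ inverts $K$. Among the possible $K$, inversion is a square in $\Aut(K)$ only for $C_5$, $C_3^2$ and $C_4\times C_2$. In the first two cases, $b$ and an involution $xb^2$ with $1\ne x\in K$ violate $(\ddag)$. In the third, $N=Q_8\times C_2$ and $\oo(b)=8$. A subgroup of index $2$ containing $b$ is then abelian by $(\dag)$, a contradiction.

\medskip
Let $H$ be an abelian normal subgroup of prime index $p$. Choose $H$ cyclic of index $2$ if possible, and let $g$ be a $p$-element outside $H$.

\case{Assume that $p$ is odd.}
Then $g^2$ does not centralise $H$. By Proposition~\ref{up}(2) and the abelian case, $H$ is exceptional or has order at most $8$. As $H$ has an automorphism of order $p$, it is $C_7$, $C_3^2$ or a $2$-group.

If $H=C_7$, then $|R|=21$. If $H=C_3^2$, then $|R|=27$, and $R$ has exponent $3$, since otherwise Proposition~\ref{up}(2) applies to a subgroup $C_9$. Lemma~\ref{odd} covers both groups.

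If $H$ is a $2$-group, then by coprime action some involution of $H$ does not commute with $g$. This involution neither centralises nor inverts any element of $Hg$. By $(\ddag)$, all elements of $Hg$ have order $3$, so $p=3$ and $\mathbf C_H(g)=1$. Thus $H$ is $C_2^2$ or $C_2^4$. So $R$ is $\mathrm{Alt}(4)$ or is covered by Lemma~\ref{odd}.

\case{Assume that $p=2$, and that $H$ has odd order or is cyclic.}
Let $|H|$ be odd, so that $g$ inverts some $h\in H\setminus\{1\}$. If $g$ centralised some $c\in H\setminus\{1\}$, then $cg$ and the involution $hg$ would violate $(\ddag)$. So $g$ inverts $H$. As $R$ is not exceptional, neither is $H$, and Lemma~\ref{dih}(1) applies.

Let $H$ be cyclic of even order. Then Lemma~\ref{dih}(2) applies, unless $R$ is semidihedral or modular of order $16$. These two groups violate $(\ddag)$.

\medskip
In the two remaining cases, $p=2$, the order of $H$ is even, and $R$ has no cyclic subgroup of index $2$.

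\case{Assume that $R$ is not a $2$-group.}
Suppose that $g$ centralises the odd part of $H$. Then $R$ is nilpotent, and by $(\dag)$ it contains $D_8\times C_q$ or $Q_8\times C_q$ for an odd prime $q$. By $(\dag)$ again, $R$ equals this subgroup, which has a cyclic subgroup of index $2$. This is a contradiction.

So $g$ inverts a subgroup $C\le H$ of odd prime order. Choose an involution $u\in H$ commuting with $g$, taking $u\in\langle g^2\rangle$ if $g^2\ne1$. Then $K=C\langle g^2,u\rangle$ is cyclic and normal, so $K<H$. The proper non-abelian subgroup $K\langle g\rangle$ has order divisible by $4|C|$. By $(\dag)$ it is $D_{12}$ or $\mathrm{Dic}_{12}$, so $K\cong C_6$ is inverted by $g$.

As $g^2$ acts trivially, $g$ normalises a subgroup $H_1/K$ of prime order in $H/K$. The group $H_1\langle g\rangle$ is non-abelian of order at least $24$, so $H_1=H$ by $(\dag)$. Since $H$ is not cyclic, $H=K\times\langle d\rangle$ with $\oo(d)\in\{2,3\}$, and Lemma~\ref{triple}(3) applies.

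\case{Assume that $R$ is a $2$-group.}
The non-abelian groups of order $16$ with no cyclic subgroup of index $2$ are
\[
Q_8\times C_2,\quad C_2^2\rtimes C_4,\quad C_4\rtimes C_4,\quad D_8\times C_2,\quad D_8\circ C_4.
\]
The first is exceptional, the second violates $(\ddag)$, and the others are covered by Lemmas~\ref{triple} and~\ref{rest}. So $|R|\ge32$.

Suppose that $R$ is minimal non-abelian. Its centre $\Phi(R)$ is generated by squares. If it were cyclic, it would be generated by a single square $x^2$, and $\langle x\rangle$ would have index $2$. So Lemma~\ref{triple}(1) applies.

Otherwise, by $(\dag)$, $|R|=32$ and $R$ has a maximal subgroup $N\cong Q_8\times C_2$. Put $K=H\cap N\cong C_4\times C_2$, and let $a\in K$ have order $4$. We may take $g\in N$, so that $g$ inverts $K$ and $g^2=a^2$. Let $d\in H\setminus K$. The maximal subgroup $K\langle dg\rangle$ is non-abelian, so it too is $Q_8\times C_2$. Hence $(dg)^2=a^2=g^2$, that is, $g$ inverts $d$.

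Since $a^2\in\Phi(H)$ and $H$ is not cyclic, $\langle d,g\rangle\cap H=\langle d,a^2\rangle\ne H$. So $\langle d,g\rangle$ lies in a maximal subgroup, which is abelian or is $Q_8\times C_2$. In either case $d^2\in\{1,a^2\}$. Replacing $d$ by $da$ if necessary, we obtain $H=K\times\langle d\rangle$ with $\oo(d)=2$, and Lemma~\ref{triple}(3) applies.

\medskip
Every case contradicts the choice of $R$, and Theorem~\ref{main} is proved.\qed

\end{document}
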